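\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\I}{\mathrm{I}}
\renewcommand{\d}{\,\mathrm{d}}

\title{Elementary Proofs of Information Bounds\\ for Robust Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degenne and Mathieu determined the best error with which a real mean can be estimated when the variance $\sigma^2$ is finite and unknown, for error probabilities much smaller than $1/n$. We give a short, self-contained proof of their result. The lower bound is a computation on two points. The upper bound comes from one application of the Cauchy--Schwarz inequality and a maximal inequality with a proof of a few lines. The new argument also gives more: for every $n$ and every $t>0$, an estimator that does not know $\sigma$ has error at least $t\sigma$ with probability at most $2(1+t^2)^{-n/2}$. This removes a factor $e(n+1)^2$ from their bound and applies to their own estimator, which answers one of their questions. Their generic lower bound and their Fisher information bound follow from the same testing lemma as the two-point computation.
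\end{abstract}

\section{Introduction}

We observe independent real random variables $X_1,\dots,X_n$ with a common law $F$, and we want to approximate the mean $\mu_F$ by a measurable function of these observations. The quality of the approximation is measured by the radius that the error stays below with probability $1-\delta$.

\begin{definition}\label{def:estimator}
Let $\mathcal D$ be a set of laws with finite mean, and let $x(F)$ be a radius, which may depend on $n$ and $\delta$. We call $m_n$ an $(x,\delta)$-estimator on $\mathcal D$ when
\[
F^{\otimes n}\big(|m_n-\mu_F|\ge x(F)\big)\le\delta\qquad\text{for each }F\in\mathcal D .
\]
\end{definition}

\paragraph{Unknown variance}
Let $\mathcal D_2$ be the set of laws with finite variance $\sigma_F^2$. On this set the natural radii are $t\sigma_F$, where $t>0$ depends only on $n$ and $\delta$. No estimator satisfies Definition~\ref{def:estimator} with radius zero, so guarantees on $\mathcal D_2$ are understood for $\sigma_F>0$. The estimators below are exact when $\sigma_F=0$.

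The central result of \citet[Section 3.1]{DM} locates the smallest possible $t$; their parameter is $y=t^2/2$. They show that every $(t\sigma_F,\delta)$-estimator on $\mathcal D_2$ satisfies
\begin{equation}\label{eq:DM-lower}
\frac1n\log\frac1{4\delta}\le\min\Big\{\log(1+t^2),\ \frac12\log(1+t^2)+\frac2{\sqrt n}\log\big(\sqrt{1+t^2}+t\big)\Big\},
\end{equation}
and that a certain estimator $\tilde\mu_n$, defined by comparing two infima of Kullback--Leibler divergences, achieves
\begin{equation}\label{eq:DM-upper}
\delta=2e(n+1)^2\,(1+t^2)^{-n/2}.
\end{equation}

\paragraph{A shorter route}
The upper bound is the harder half. Its original proof computes the Chernoff divergence between two sets of laws, through a symmetrization argument and a theorem of \citet{Nishiyama}. It then uses a duality formula for the Kullback--Leibler divergence under two moment constraints, and a regret bound for exp-concave functions from \citet{AKJ}.

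We replace these steps by the following observation. A bound $\E(X-a)^2\le v^2$ places the mean near $a$, and such a bound can be tested. Two bounds whose centers are far apart cannot both pass the test, because for all real $x,a,b,h$,
\begin{equation}\label{eq:CS}
\big((x-a)^2+h^2\big)\big(h^2+(b-x)^2\big)\ \ge\ h^2(b-a)^2 .
\end{equation}
This is the Cauchy--Schwarz inequality for the vectors $(x-a,h)$ and $(h,b-x)$. It is the only inequality on the data that we need, and it loses nothing in the exponent.

\subsection{Related work}

\noindent\textit{Sharp constants.}
\citet{Catoni} obtained the asymptotically optimal radius $\sigma\sqrt{2\log(1/\delta)/n}$ for a known variance. For a known variance bound, \citet{PZ} prove the one-sided error probability $(1+t^2)^{-n/2}$ and show that its exponent is optimal. Both works rest on a lower bound for a product of two quadratics, and \eqref{eq:CS} is a version of that idea which can compare two different scales. For unknown variance, \citet{LV} reach Catoni's constant up to a factor $1+o(1)$ when $1\ll\log(1/\delta)\ll n$, and \citet{Rubtsov} treats the same range in higher dimension. We know of no earlier proof of \eqref{eq:DM-upper} for all $n$ and $\delta$ other than the original one.

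\smallskip
\noindent\textit{Testing the mean of a nonnegative variable.}
The sharp inequality in Lemma~\ref{lem:maximal} was conjectured by \citet{WZ} and \citet{Gaffke}, and proved by \citet{MRSWW}. The proof we include is their first-passage argument, run on a continuous parameter instead of a sequence of symmetric polynomials. That inequality is needed only for our improvement of \eqref{eq:DM-upper}. The shifted square we test is the one in the usual proof of Cantelli's inequality. Adapting to a scale by intersecting intervals goes back to \citet{Lepski}; see \citet{DLLO} for mean estimation. The reweighting in Lemma~\ref{lem:KL} is that of \citet{HT}.

\smallskip
\noindent\textit{Two-point lower bounds.}
Our lower bounds use classical tools: Le Cam's affinity bound \citep[see][Chapter 2]{Tsybakov} and tilting by a geometric mean \citep{Chernoff,SGB}. The pair of laws in Theorem~\ref{thm:lower} is the one that \citet{DM} take from \citet{Nishiyama}. In smooth parametric models, local asymptotic normality \citep{LY} gives finer information than Theorem~\ref{thm:fisher}. Our aim there is only a direct derivation.

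\subsection{Summary of our contributions}

\begin{itemize}
\item We prove \eqref{eq:DM-upper} from \eqref{eq:CS}, and remove the factor $e(n+1)^2$ (Theorem~\ref{thm:upper}). The result holds for a new estimator that involves no divergence, and also for $\tilde\mu_n$.
\item We prove \eqref{eq:DM-lower} with better constants (Theorem~\ref{thm:lower}). The two bounds then match with no relation imposed between $n$ and $\delta$ (Corollary~\ref{cor:optimal}).
\item We derive the two other headline results of \citet{DM}, the generic bound and the Fisher information bound, from the same lemma (Theorems~\ref{thm:generic} and~\ref{thm:fisher}).
\end{itemize}
No result from the works above is assumed in the proofs.

\section{Lower bounds from testing}

\subsection{The affinity between two distributions}

Let $F$ and $G$ have densities $f$ and $g$ with respect to a measure $\nu$. Their affinity is $\rho=\int\sqrt{fg}\d\nu$, and their R\'enyi divergence of order $1/2$ is $D_{1/2}(F,G)=-2\log\rho$. When $\rho>0$, we write $Q$ for the law with density $\sqrt{fg}/\rho$, and we set $L=\frac12\log(g/f)$ on $\{fg>0\}$.

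\begin{lemma}\label{lem:testing}
Suppose that $F^{\otimes n}(A)\le\delta$ and $G^{\otimes n}(A^c)\le\delta$ for some event $A$. Then
\begin{equation}\label{eq:test1}
\rho^n\le2\sqrt\delta ,
\end{equation}
and, if $\rho>0$,
\begin{equation}\label{eq:test2}
\log\frac1{2\delta}\le n\log\frac1\rho+\sqrt{n\,\E_QL^2}+n\,|\E_QL| .
\end{equation}
\end{lemma}

These are consequences of the inequalities of Cauchy--Schwarz and Jensen respectively; see Appendix~\ref{app:testing}.

\subsection{The generic lower bound}

The next statement is the estimation bound of \citet[Section 2.2]{DM}.

\begin{theorem}\label{thm:generic}
If an $(x,\delta)$-estimator on $\mathcal D$ exists, then
\[
\frac1n\log\frac1{4\delta}\le\inf\big\{D_{1/2}(F,G)\ :\ c\in\R,\ F,G\in\mathcal D,\ \mu_F+x(F)\le c\le\mu_G-x(G)\big\}.
\]
\end{theorem}

\begin{proof}
For such $c$, $F$ and $G$, the event $A=\{m_n\ge c\}$ satisfies the hypothesis of Lemma~\ref{lem:testing}. Take logarithms in \eqref{eq:test1}.
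\end{proof}

\section{Optimal estimation under finite variance}

Throughout this section, $n\ge1$, $t>0$ and
\[
\kappa=\sqrt{1+t^2}.
\]

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
If a $(t\sigma_F,\delta)$-estimator on $\mathcal D_2$ exists, then
\[
\frac1n\log\frac1{4\delta}\le2\log\kappa
\qquad\text{and}\qquad
\frac1n\log\frac1{2\delta}\le\log\kappa+\frac1{\sqrt n}\log(\kappa+t).
\]
Along any sequence of such estimators with $n\to\infty$ and $\delta\to0$, the last term is $o(\log\kappa)$.
\end{theorem}

These inequalities imply \eqref{eq:DM-lower}. They are \eqref{eq:test1} and \eqref{eq:test2} for two laws on $\{-\kappa,\kappa\}$; the computation is in Appendix~\ref{app:variance}.

\subsection{A matching estimator}

For a center $a\in\R$ and a radius $v>0$, let
\[
W(a,v)=\max_{0\le\lambda\le1}\ \prod_{i=1}^n\Big(1-\lambda+\lambda\,\frac{(X_i-a)^2}{v^2}\Big).
\]
We say that $(a,v)$ is \emph{accepted} if $W(a,v)<\kappa^n$, and we define
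\[
\hat\mu_n=\inf\{a+\kappa v\ :\ (a,v)\text{ is accepted}\}.
\]
Accepted pairs exist, since $W(a,v)=1$ for large $v$. The function $W$ is jointly continuous in $(a,v)$ and the sample. Hence the set of accepted pairs is open. Each set $\{\hat\mu_n<c\}$ is also open in $\R^n$, so $\hat\mu_n$ is measurable.

The estimator of \citet{DM} is $\tilde\mu_n=\sup\{c: d_L(c)>d_R(c)\}$, where $\hat P_n$ is the empirical law and
\[
d_L(c)=\inf_{F\in\mathcal D_2:\ \mu_F+t\sigma_F\le c}\KL(\hat P_n,F),
\qquad
d_R(c)=\inf_{G\in\mathcal D_2:\ \mu_G-t\sigma_G\ge c}\KL(\hat P_n,G).
\]
Both estimators depend only on the sample and on $t$.

\begin{theorem}\label{thm:upper}
Let $m_n$ be $\hat\mu_n$ or $\tilde\mu_n$. For every law with mean $\mu$ and variance $\sigma^2\in(0,\infty)$,
\[
\P(m_n\ge\mu+t\sigma)\le(1+t^2)^{-n/2}
\qquad\text{and}\qquad
\P(m_n\le\mu-t\sigma)\le(1+t^2)^{-n/2}.
\]
In particular, for any $\delta\in(0,1)$, the choice $t^2=\exp\big(\frac2n\log\frac2\delta\big)-1$ makes $m_n$ a $(t\sigma_F,\delta)$-estimator on $\mathcal D_2$.
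\end{theorem}

The proof has one deterministic ingredient and one probabilistic ingredient.

\begin{lemma}\label{lem:overlap}
If $(a,v)$ and $(b,w)$ are both accepted, then $|b-a|<\kappa(v+w)$.
\end{lemma}

\begin{proof}
Take $\lambda=v/(v+w)$ in $W(a,v)$ and $\lambda=w/(v+w)$ in $W(b,w)$. By \eqref{eq:CS} with $h^2=vw$,
\[
\kappa^{2n}>W(a,v)\,W(b,w)\ge\prod_{i=1}^n\frac{(X_i-a)^2+vw}{v(v+w)}\cdot\frac{(X_i-b)^2+vw}{w(v+w)}\ge\Big(\frac{b-a}{v+w}\Big)^{2n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:maximal}
Let $Y_1,\dots,Y_n$ be independent nonnegative variables with mean $1$, and let $M(\lambda)=\prod_{i}(1-\lambda+\lambda Y_i)$. For $T>1$, the probability that $\max_{[0,1]}M\ge T$ is \textup{(i)} at most $(n+1)/T$, and in fact \textup{(ii)} at most $1/T$.
\end{lemma}

Part (i) takes one line and part (ii), due to \citet{MRSWW}, takes a few more. Both are proved in Appendix~\ref{app:variance}.

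\begin{proof}[Proof of Theorem~\ref{thm:upper} for $\hat\mu_n$]
By Lemma~\ref{lem:overlap}, each left endpoint $a-\kappa v$ of an accepted pair lies below each right endpoint $b+\kappa w$ of an accepted pair. Therefore $m_n=\hat\mu_n$ satisfies
\begin{equation}\label{eq:inside}
a-\kappa v\le m_n\le a+\kappa v\qquad\text{for every accepted }(a,v).
\end{equation}
Now choose $a=\mu-\sigma/t$ and $v=\kappa\sigma/t$. Then
\[
\E(X_i-a)^2=\sigma^2+\sigma^2/t^2=v^2
\qquad\text{and}\qquad
a+\kappa v=\mu+t\sigma .
\]
By Lemma~\ref{lem:maximal}(ii), this pair is accepted with probability at least $1-\kappa^{-n}$. When it is, so is $(a,v')$ for some $v'<v$, and \eqref{eq:inside} gives $m_n<\mu+t\sigma$. For the lower tail, use $a=\mu+\sigma/t$ and the same $v$, for which $a-\kappa v=\mu-t\sigma$.
\end{proof}

With part (i) of Lemma~\ref{lem:maximal} in place of part (ii), this proof gives $\delta=2(n+1)\kappa^{-n}$, which is already better than \eqref{eq:DM-upper}. Moreover, the only property of the estimator that it uses is \eqref{eq:inside}. The case of $\tilde\mu_n$ therefore follows from the next lemma, whose proof is also in Appendix~\ref{app:variance}.

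\begin{lemma}\label{lem:KL}
For every sample, $m_n=\tilde\mu_n$ satisfies \eqref{eq:inside}.
\end{lemma}

Combining the two theorems of this section gives the optimal radius.

\begin{corollary}\label{cor:optimal}
Let $t_*(n,\delta)$ be the infimum of the $t$ for which a $(t\sigma_F,\delta)$-estimator on $\mathcal D_2$ exists. As $n\to\infty$ and $\delta\to0$, at arbitrary relative rates,
\[
\log\big(1+t_*(n,\delta)^2\big)\sim\frac2n\log\frac1\delta .
\]
\end{corollary}

\citet{DM} obtained a match for $\delta\ll1/n$ and asked whether $\tilde\mu_n$ remains optimal for larger $\delta$. Theorem~\ref{thm:upper} shows that it does, in the sense of the corollary. When $\log(2/\delta)/n\to0$, the radius in that theorem is $(1+o(1))\,\sigma\sqrt{2\log(2/\delta)/n}$. Thus the existence of an estimator with the sharp constant of \citet{LV} is a special case.

\section{Lower bound in parametric families}

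Let $\Theta\subset\R$ be open, and let $(P_\theta)_{\theta\in\Theta}$ have densities $p_\theta$ with respect to $\nu$. The family is differentiable in quadratic mean (q.m.d.) if, for each $\theta$, the quotient $(\sqrt{p_{\theta+h}}-\sqrt{p_\theta})/h$ has a limit $\xi_\theta$ in $L^2(\nu)$ as $h\to0$. The Fisher information is $\I(\theta)=4\int\xi_\theta^2\d\nu$.

The quantity to estimate is now $\theta$, which takes the place of $\mu_F$ in Definition~\ref{def:estimator}. This convention and the openness of $\Theta$ are implicit in the proof of \citet[Section 4.1]{DM}. Their theorem is the following one, with $4\delta$ in place of $2\delta$.

\begin{theorem}\label{thm:fisher}
Let the family be q.m.d., let $\underline{\I}=\inf\{\I(\theta):\I(\theta)>0\}$, and let $0<\delta<1/2$. If $(\eta/\sqrt n,\delta)$-estimators exist for arbitrarily large $n$, then
\[
\eta\sqrt{\underline{\I}}\ \ge\ \sqrt{1+2\log\frac1{2\delta}}-1 .
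\]
Consequently, if this holds for every $\delta$ with $\eta=\eta_\delta$, then $\liminf_{\delta\to0}\eta_\delta\sqrt{\underline{\I}}\big/\sqrt{2\log(1/\delta)}\ge1$.
\end{theorem}

For two nearby members of the family, the three terms on the right of \eqref{eq:test2} can be estimated directly from the definition of q.m.d. No limit theorem for likelihood ratios is needed. The details are in Appendix~\ref{app:fisher}.

\section{Conclusion and open problems}

Under finite variance, the error probability $(1+t^2)^{-n/2}$ known for a given variance is also attainable when the variance is unknown, and inequality \eqref{eq:CS} is the reason.

Two questions of \citet{DM} about this setting are not settled here. They proposed to remove the factor $(n+1)^2$ by proving a sharper concentration inequality under two moment constraints. We avoid that inequality and do not prove it. They also asked for an efficient algorithm. Our estimator is defined by an optimization over three real variables, but we have not studied the cost of solving it. It would also be interesting to find an analogue of \eqref{eq:CS} that gives sharp bounds under an unknown moment of order less than two.

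\appendix

\section{Proofs: lower bounds from testing}\label{app:testing}

\begin{proof}[Proof of Lemma~\ref{lem:testing}]
Let $f_n$ and $g_n$ be the product densities. Applying Cauchy--Schwarz on $A$ and on $A^c$,
\[
\rho^n=\int\sqrt{f_ng_n}\le\sqrt{F^{\otimes n}(A)}+\sqrt{G^{\otimes n}(A^c)}\le2\sqrt\delta .
\]
Suppose that $\rho>0$. Since $\E_Qe^{\pm L}\le1/\rho$, the variable $L$ has finite moments under $Q$. With $S=\sum_iL(X_i)$, Jensen's inequality gives
\[
2\delta\ge\int\min(f_n,g_n)=\rho^n\,\E_{Q^{\otimes n}}e^{-|S|}\ge\rho^n\exp\big(-\E_{Q^{\otimes n}}|S|\big).
\]
Finally, $\E|S|\le\sqrt{\operatorname{Var}S}+|\E S|\le\sqrt{n\,\E_QL^2}+n|\E_QL|$.
\end{proof}

\section{Proofs: estimation under finite variance}\label{app:variance}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $F(\{\pm\kappa\})=\frac12(1\mp t/\kappa)$ and $G(\{\pm\kappa\})=\frac12(1\pm t/\kappa)$. These laws have means $-t$ and $t$, and variance $\kappa^2-t^2=1$. So Lemma~\ref{lem:testing} applies to $A=\{m_n\ge0\}$. Here $\rho=1/\kappa$, the law $Q$ is uniform on $\{-\kappa,\kappa\}$, and $L(\pm\kappa)=\pm\log(\kappa+t)$. The two inequalities are thus \eqref{eq:test1} and \eqref{eq:test2}.

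For the last claim, put $\ell=\log\kappa$. Since $t^2/\kappa^2=1-e^{-2\ell}\le2\ell$,
\begin{equation}\label{eq:remainder}
\log(\kappa+t)\le\ell+t/\kappa\le\ell+\sqrt{2\ell}.
\end{equation}
The ratio of $n^{-1/2}\log(\kappa+t)$ to $\ell$ is therefore at most $n^{-1/2}+\sqrt{2/(n\ell)}$. This tends to zero, because $n\ell\to\infty$ by the first inequality.
\end{proof}

\subsection{Estimators}

\begin{proof}[Proof of Lemma~\ref{lem:maximal}]
(i) Expand the product over subsets $J\subset\{1,\dots,n\}$ and use $\binom nk\lambda^k(1-\lambda)^{n-k}\le1$:
\[
\max_{[0,1]}M\le\sum_J\binom n{|J|}^{-1}\prod_{i\in J}Y_i .
\]
The right side has mean $n+1$, and Markov's inequality applies.

(ii) Let $\tau$ be the first $\lambda\in[0,1]$ with $M(\lambda)=T$, and let $\tau=1$ if there is none. Write $H(\lambda)=\mathbf 1\{\max_{[0,\lambda]}M<T\}$, and let $M_i$ and $H_i$ be $M$ and $H$ with $Y_i$ replaced by $1$. Since $H(\lambda)$ is nonincreasing in $Y_i$, we have $(Y_i-1)H\le(Y_i-1)H_i$. Also $M(0)=1$ and $M'=\sum_i(Y_i-1)M_i$. Hence
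\[
M(\tau)=1+\int_0^1M'H\d\lambda\le1+\sum_{i=1}^n(Y_i-1)\int_0^1M_iH_i\d\lambda .
\]
The $i$th integral is independent of $Y_i$ and has mean at most $1$, so the $i$th summand has mean zero. Thus $\E M(\tau)\le1$. As $M(\tau)=T$ whenever $\max_{[0,1]}M\ge T$, Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:KL}]
Let $(a,v)$ be accepted. We prove that
\[
d_L(c)<\log\kappa\le d_R(c)\qquad\text{for all }c>a+\kappa v .
\]
By reflection, $d_R(c)<\log\kappa\le d_L(c)$ for all $c<a-\kappa v$. Together, these give \eqref{eq:inside}.

\emph{The bound on $d_L$.}
Let $Y_i=(X_i-a)^2/v^2$, let $\lambda$ attain the maximum in $W(a,v)$, and put $q_i=1-\lambda+\lambda Y_i$. Each $q_i$ is positive, because $W\ge1$. Moving $\lambda$ towards $0$ or towards $1$ cannot increase $\sum_i\log q_i$, so
\[
\sum_i\frac1{nq_i}\le1\qquad\text{and}\qquad\sum_i\frac{Y_i}{nq_i}\le1 .
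\]
Let $F$ place mass $1/(nq_i)$ at each $X_i$, and the remaining mass at $a$. Then $\E_F(X-a)^2\le v^2$, and Cauchy--Schwarz gives
\[
\mu_F+t\sigma_F\le a+\kappa\sqrt{(\mu_F-a)^2+\sigma_F^2}\le a+\kappa v<c .
\]
Hence $d_L(c)\le\KL(\hat P_n,F)\le\frac1n\sum_i\log q_i<\log\kappa$.

\emph{The bound on $d_R$.}
Let $G$ satisfy $\mu_G-t\sigma_G\ge c$ and $\KL(\hat P_n,G)<\infty$. Put $b=\mu_G+\sigma_G/t$, and take $w$ slightly larger than $\kappa\sigma_G/t$. Then $\E_G(X-b)^2\le w^2$ and $b-\kappa w>a+\kappa v$. By Lemma~\ref{lem:overlap}, $(b,w)$ is not accepted. So some function $q(x)=1-\lambda+\lambda(x-b)^2/w^2$ with $\lambda\in[0,1]$ satisfies $\int\log q\d\hat P_n\ge\log\kappa$ and $\int q\d G\le1$. Summing over the distinct sample points and using Jensen's inequality,
\[
\log\kappa-\KL(\hat P_n,G)\le\sum_x\hat P_n(\{x\})\log\frac{q(x)\,G(\{x\})}{\hat P_n(\{x\})}\le\log\int q\d G\le0 .\qedhere
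\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Let $B=\frac n2\log(1+t_*^2)$. Theorem~\ref{thm:upper} gives $B\le\log(2/\delta)$. Theorem~\ref{thm:lower} and \eqref{eq:remainder}, applied along admissible values of $t$ tending to $t_*$, give
\[
\log\frac1{2\delta}\le(1+n^{-1/2})B+\sqrt{2B}.
\]
Hence $B\sim\log(1/\delta)$.
\end{proof}

\section{Proofs: lower bound in parametric families}\label{app:fisher}

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
Fix $\theta$, and write $\xi=\xi_\theta$ and $\I=\I(\theta)$. We apply \eqref{eq:test2} to $F=P_\theta$, $G=P_{\theta+2\eta/\sqrt n}$ and $A=\{m_n\ge\theta+\eta/\sqrt n\}$. Let $D=\sqrt g-\sqrt f$. By assumption, $nD^2\to4\eta^2\xi^2$ in $L^1(\nu)$, and in particular $n\int D^2\to\eta^2\I$.

\emph{First term.} Since $\rho=1-\frac12\int D^2$, we have $\rho\to1$ and $n\log(1/\rho)\to\eta^2\I/2$.

\emph{Second term.} On $\{fg>0\}$ we have $D^2=4\sqrt{fg}\sinh^2(L/2)\ge\sqrt{fg}\,L^2$. Hence $\limsup n\,\E_QL^2\le\eta^2\I$.

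\emph{Third term.} Let $R=|D|/(\sqrt f+\sqrt g)\in[0,1]$, with $0/0=0$. On $\{fg>0\}$ we have $R=\tanh(|L|/2)$ and $(g-f)/2=\sqrt{fg}\sinh L$. For $u\ge0$,
\[
0\le\sinh u-u\le\sinh u-2\tanh(u/2)=2\sinh^2(u/2)\tanh(u/2).
\]
It follows that $|\sqrt{fg}\,L-(g-f)/2|\le\frac12D^2R$. This also holds on $\{fg=0\}$, where we read $\sqrt{fg}\,L$ as $0$. Since $\int(g-f)=0$,
\[
n\rho\,|\E_QL|\le\frac12\int nD^2R=2\eta^2\int\xi^2R+o(1).
\]
On $\{f=0\}$ the difference quotients defining $\xi$ have the sign of $h$, so $\xi=0$ almost everywhere on that set. The finite measure $\xi^2\d\nu$ is therefore absolutely continuous with respect to $F$. Moreover $\E_FR^2\le\int D^2\to0$. By bounded convergence $\int\xi^2R\to0$, and so $n|\E_QL|\to0$.

In the limit, \eqref{eq:test2} becomes $\log\frac1{2\delta}\le\frac12\eta^2\I+\eta\sqrt{\I}$, that is,
\[
\big(1+\eta\sqrt{\I}\big)^2\ge1+2\log\frac1{2\delta}.
\]
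Taking the infimum over $\theta$ proves the first claim. The second follows by letting $\delta\to0$.
\end{proof}

\end{document}
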